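\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Kaup--Kupershmidt equation with large data]
{Global well-posedness for the Kaup--Kupershmidt equation with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q53, 37K10, 47E05}
\keywords{Kaup--Kupershmidt equation, global well-posedness, third order operator}

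\begin{abstract}
We study the Kaup--Kupershmidt equation with real initial data of arbitrary size.
This integrable equation does not conserve the $L^2$ norm, so the usual proof of
global existence does not apply. We prove that it is globally well-posed in $H^s$
for $s\ge1$ on the circle and for $s\ge2$ on the line. On the circle every solution
is bounded in $H^s$ uniformly in time. The proof rests on an analysis of the
dominating multiplier and of the ramifications of the third order Lax operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the Cauchy problem for the Kaup--Kupershmidt equation
\begin{equation}\label{KK}
p_t=p^{(5)}+10pp'''+25p'p''+20p^2p',\qquad p(\cdot,0)=p_0,
\end{equation}
where $p(x,t)$ is real, $p'=\pa p=\pa_xp$, and $x$ belongs to $\T=\R/\Z$ or to $\R$.
It is one of the three classical integrable KdV equations of order five, the others
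being those of Lax and of Sawada--Kotera. Its Lax operator, found by Kaup \cite{Ka}, is
$$
L=\pa^3+p\pa+\pa p,
$$
and \eqref{KK} can be written as $p_t=Lb$ with $b=p''+4p^2$.

The local theory of fifth order KdV equations is due to Ponce \cite{Po},
Kwon \cite{Kw}, Kenig--Pilod \cite{KP} and Guo--Kwak--Kwon \cite{GKK} on the line,
and to Kato--Tsugawa \cite{KaT} and McConnell \cite{McC}, among others, on the circle.
The global results in \cite{KP}, \cite{GKK}, \cite{KaT} concern equations which
conserve the $L^2$ norm. Lax's equation is of this kind, and it is globally well-posed
even in $L^2(\T)$ and $H^{-1}(\R)$, see \cite{KM}, \cite{BKV}. For \eqref{KK} we
have instead
\begin{equation}\label{L2}
\frac d{dt}\int p^2dx=10\int pp'p''dx.
\end{equation}
The first conserved integrals are $\int p\,dx$ and
\begin{equation}\label{E}
E_1=\int\Bigl(p'^2-\frac83p^3\Bigr)dx,\qquad
E_2=\int\Bigl(p''^2-12pp'^2+\frac{16}3p^4\Bigr)dx.
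\end{equation}
They control small data on the circle. For large data the usual interpolation
argument needs a bound for some lower norm, and this bound is missing.

Two other tools reach special classes of data. The Miura map of Fordy--Gibbons
\cite{FG} produces only those $p$ for which $-\pa^2-p/2\ge0$. The inverse scattering
theory of \cite{DTT}, \cite{BDT}, \cite{DZ} applies to Schwartz data on the line, and
Wang--Zhu \cite{WZ} used a Riemann--Hilbert problem to study long time asymptotics
for \eqref{KK}. We claim no novelty for global existence with generic Schwartz data.
As far as we know, global existence has been open for large periodic data, even
smooth ones, and in every space $H^s(\R)$.

We need the following local result, see \cite[Theorem 1.1]{KaT} and
\cite[Theorem 1.1]{KP}.

\smallskip
\noindent(LWP) {\it Let $s\ge1$ on $\T$, or $s\ge2$ on $\R$. For each real $p_0\in H^s$
problem \eqref{KK} has a solution $p\in C([-T,T],H^s)$, where $T=T(\|p_0\|_{H^s})>0$.
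It depends continuously on $p_0$. On $\T$ it is unique in this space. On $\R$ it is
unique in the subclass $F^s(T)\cap B^s(T)$ defined in \cite{KP}.}
\smallskip

Our main result says that all these solutions are global.

\begin{theorem}\label{T1}
Let $p_0$ be real and let either $p_0\in H^s(\T)$, $s\ge1$, or $p_0\in H^s(\R)$,
$s\ge2$. Then the solution of \eqref{KK} extends to $p\in C(\R,H^s)$. For each $T>0$
the map $p_0\mapsto p$ is continuous from $H^s$ to $C([-T,T],H^s)$.
\end{theorem}

We also estimate the solutions. Below $\|\cdot\|_r$ is the norm in $L^r$.

\begin{theorem}\label{T2}
Let $p$ be a solution from Theorem \ref{T1}.

i) On the circle, if $\frac12<\sigma\le s$ and $\|p_0\|_{H^\sigma}\le K$, then
\begin{equation}\label{bT}
\sup_{t\in\R}\|p(t)\|_{H^\sigma}\le C(\sigma,K).
\end{equation}

ii) On the line, if $\|p_0\|_{H^1}\le K$, then
\begin{equation}\label{bR}
\|p(t)\|_\infty\le e^{C(1+|t|)},\qquad t\in\R,\quad C=C(K).
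\end{equation}
\end{theorem}

\noindent{\bf Remark.} i) For $s<1$ the term $\pa(p'^2)$ in \eqref{KK} is not defined
as a distribution, so the range $s\ge1$ is the natural one for unconditional
well-posedness, see \cite{KaT}. The a priori bound \eqref{bT} also covers the range
$s>35/64$ of the conditional local theory in \cite{McC}. We do not know whether
solutions on the line are bounded uniformly in time.

ii) Integrability alone does not give Theorem \ref{T1}. The Sawada--Kotera equation
$u_t=u^{(5)}+5uu'''+5u'u''+5u^2u'$ has conservation laws of the same orders as
\eqref{KK}. Its two-soliton solution \cite{SK} with wave numbers $4\pm3i$ is
$$
u=6\pa^2\log\vartheta,\qquad
\vartheta=\sqrt{33/208}\,\cosh(4x-3116t)+\cos(3x-237t).
$$
Here $\vartheta>0$ for $t=0$, while $\vartheta<0$ at $t=\pi/2100$, $x=779t$. Hence this
Schwartz solution blows up in finite time.

\smallskip
The periodic case follows from a purely spectral statement. For 1-periodic $p$ let
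$M(\la)$ be the monodromy matrix of the equation $Ly=\la y$, see Sect.~3. Its
eigenvalues are the {\it multipliers}. The points $\la$ at which two of them coincide
are the {\it ramifications}.

\begin{theorem}\label{T3}
Let $p(t)$, $0\le t\le1$, be a continuous path of real functions in $C(\T)$ along which
the function $\Tr M(\cdot)$ does not change. If $\|p(0)\|_{H^\sigma}\le K$ for some
$\sigma>\frac12$, then $\|p(1)\|_\infty\le C(\sigma,K)$.
\end{theorem}

\noindent{\bf Remark.} This bound applies to every isospectral flow, in particular to
smooth periodic solutions of all equations of the Kaup--Kupershmidt hierarchy.

\smallskip
Our starting point is the paper of Badanin--Korotyaev \cite{BK} on the self-adjoint
operator $iL+q$ with periodic coefficients. They observed that at high energy one
multiplier dominates and, by a symmetry of the monodromy matrix, determines the other
two. In this way they located the ramifications. We apply this reduction to the
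eigenprojections. Let $\la=z^3$ and let $G(x,z)$ be the diagonal Green function of
$L$, divided by its value for $p=0$. It belongs to the dominating multiplier.
Skew-symmetry of $L$ gives
$$
0<G(x,z)\le C\bigl(1+\|p\|_\infty^{1/2}\bigr),\qquad z\ge1.
$$
The two remaining branches are governed by a real problem of order two, and this lets
us control the continuation of $G$ past the ramifications. The outcome is a reverse
inequality
$$
|p(x,t)|\le C\bigl(1+\sup\nolimits_{z\ge R}G(x,t,z)\bigr),
$$
in which $C$ and $R$ depend only on the size of $p_0$ (and, on the line, $C$ depends
on $t$). The two inequalities together bound $\|p(t)\|_\infty$.

Several other ideas are borrowed. The auxiliary points in Lemma \ref{L41} are those
of McKean's three-point problem \cite{McK}. The diagonal Green function is the main tool
of Killip--Vi\c san \cite{KV} for KdV. Lemma \ref{L52} is a local trace inequality of the
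type of Deift--Killip \cite{DK} and Killip \cite{Ki}. The function $F$ of Sect.~5 is a
Baker--Akhiezer function, compare Segal--Wilson \cite{SW} and the construction of KdV
and NLS flows from Weyl functions in \cite{Ko}, \cite{KWXZ}. Conserved quantities of
fractional order, as in the Appendix, go back to Koch--Tataru \cite{KoT} and
Killip--Vi\c san--Zhang \cite{KVZ}. A comparable lack of coercivity for the derivative
NLS equation was overcome by Bahouri--Perelman \cite{BP1}, \cite{BP2} by a different
method, based on profile decompositions.

Sect.~2 deals with the Lax pair and the Green function. Sect.~3 locates the
ramifications. Theorem \ref{T3} is proved in Sect.~4, and the estimate on the line in
Sect.~5. Sect.~6 contains the proof of Theorems \ref{T1} and \ref{T2}. A technical lemma
on higher Sobolev norms is postponed to the Appendix.

\section{Lax pair and the Green function}

Throughout the paper $p$ is real and
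$$
\la=z^3,\qquad z\in\C,\qquad \om=e^{2\pi i/3},\qquad \Sigma=\om\R\cup\om^2\R .
$$
The equation $Ly=\la y$ is understood as the system
\begin{equation}\label{sys}
Y'=PY,\qquad Y=Y_y=\begin{pmatrix}y\\y'\\y''+py\end{pmatrix},\qquad
P=\begin{pmatrix}0&1&0\\-p&0&1\\ \la&-p&0\end{pmatrix}.
\end{equation}
The Lagrange bracket and its derivative are
\begin{equation}\label{br}
[y,h]=Y_h^\top JY_y,\qquad J=\begin{pmatrix}0&0&1\\0&-1&0\\1&0&0\end{pmatrix},
\qquad [y,h]'=hLy+yLh.
\end{equation}

\begin{lemma}\label{L21}
Let $p\in L^\infty(\R)$ and $z>0$. Let $f,h$ be real non-trivial solutions of
$Lf=\la f$, $Lh=-\la h$ such that $Y_f(-\infty)=Y_h(+\infty)=0$. Then $f$, $h$ and
$[f,h]$ do not vanish, and with an absolute constant $C$
\begin{equation}\label{G}
0<G(x,z):=\frac{3z^2f(x)h(x)}{[f,h]}\le C\Bigl(1+\frac{\|p\|_\infty^{1/2}}z\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{br}, $[f,f]=2\la\int_{-\infty}^xf^2>0$ and $[h,h]=2\la\int_x^\infty h^2>0$.
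At a zero of $f$ we would have $[f,f]=-f'^2\le0$. Hence $f$, and likewise $h$, has no
zeros. Moreover,
$$
\frac{2[f,h]}{fh}=\frac{[f,f]}{f^2}+\frac{[h,h]}{h^2}+\Bigl(\frac{f'}f-\frac{h'}h\Bigr)^2
\ge\frac{2\la}{f(x)^2}\int_{-\infty}^xf^2 .
$$
It remains to show that $\int_{x-1/\ell}^xf^2\ge cf(x)^2/\ell$ for
$\ell=C_0(z+\|p\|_\infty^{1/2})$ and a large absolute constant $C_0$. After scaling,
$\ell=1$ and $|p|,\la\le C_0^{-2}$. Then $f(x+\xi)$, $|\xi|\le1$, differs from the
polynomial $(1,\xi,\xi^2/2)Y_f(x)$ by $O(C_0^{-2})|Y_f(x)|$. The norm of this
polynomial in $L^2(-1,0)$ is at least $c|Y_f(x)|$.
\end{proof}

A closed sector with vertex $0$ and non-empty interior is called {\it admissible} if it
meets $\Sigma$ only at $0$.

\begin{lemma}\label{L22}
Let $p$ be bounded and uniformly continuous and let $S$ be admissible. There is $C_S$
such that for $z\in S$, $|z|^2>C_S\|p\|_\infty$, the equation $Ly=\la y$ has a solution
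$\psi(x,z)$ without zeros for which
$$
Y_\psi=\psi\,\ba,\qquad \ba=(1,w,v)^\top,\qquad w=z(1+u_1),\qquad v=z^2(1+u_2).
$$
The function $u=(u_1,u_2)^\top$ is analytic in $z$, $u(x,\bar z)=\overline{u(x,z)}$, and
\begin{equation}\label{u}
\|u\|_r\le C_S|z|^{-2}\|p\|_r,\qquad \|u'\|_r\le C_S|z|^{-2}\|p'\|_r,
\qquad 1\le r\le\infty,
\end{equation}
whenever the right sides are finite. If $p$ is periodic, so is $u$. The function
\eqref{G} with $f=\psi(\cdot,z)$, $h=\psi(\cdot,-z)$ satisfies
\begin{equation}\label{Gas}
G(x,z)=1+\frac{2p(x)}{3z^2}+o(z^{-2}),\qquad z\to+\infty.
\end{equation}
If $p\in W^{3,\infty}$, then $v=z^2-\frac p3+\frac b{9z^2}+O(|z|^{-3})$ in $S$,
uniformly in $x$.
\end{lemma}

\begin{proof}
System \eqref{sys} gives $w'=v-p-w^2$ and $v'=\la-pw-vw$, that is,
\begin{equation}\label{Ric}
(z^{-1}\pa-A)u=-\begin{pmatrix}z^{-2}p+u_1^2\\ z^{-2}p(1+u_1)+u_1u_2\end{pmatrix},
\qquad A=\begin{pmatrix}-2&1\\-1&-1\end{pmatrix}.
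\end{equation}
The eigenvalues of $A$ are $\om^{\pm1}-1$, and $|\Re z(\om^{\pm1}-1)|\ge c_S|z|$ in $S$.
Hence $(z^{-1}\pa-A)^{-1}$ is a convolution whose kernel is bounded by
$C|z|e^{-c_S|zx|}$. Thus \eqref{Ric} is solved by contraction in a small ball of
$L^\infty$. The iterations are analytic in $z$ and satisfy
$\|u[p]-u[\tilde p]\|_r\le C_S|z|^{-2}\|p-\tilde p\|_r$. Taking for $\tilde p$ zero or
a translate of $p$, we get \eqref{u}.

The kernel has integral $-A^{-1}$ and concentrates at $0$ as $z\to\infty$. Therefore
$z^2u\to-\frac p3(2,1)^\top$. Since $3z^2/G=v(z)+v(-z)-w(z)w(-z)$, we get \eqref{Gas}.
Finally, the function
$$
-\frac p{3z^2}\binom21+\frac{p'}{3z^3}\binom10+\frac1{9z^4}\binom{-p''}b
$$
satisfies \eqref{Ric} up to $O(|z|^{-5})$, so it differs from $u$ by $O(|z|^{-5})$.
\end{proof}

We call a solution of \eqref{KK} {\it regular} if $p\in C(I,H^{10})$, where $I\ni0$ is a
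compact interval. A direct calculation shows that \eqref{KK} is equivalent to
$P_t=B'+BP-PB$, where
$$
B=\begin{pmatrix}-b'-3\la p&b&-9\la\\ -\tilde b-3\la p'&6\la p&b\\
-\la(2p''+5p^2)&-\tilde b+3\la p'&b'-3\la p\end{pmatrix},\qquad
\tilde b=b''+pb+9\la^2,
$$
and that $JB(\la)+B(-\la)^\top J=0$. For a regular solution define $\Psi(x,t,\la)$ by
$\Psi_t=B\Psi$, $\Psi|_{t=0}=1$. This matrix is entire in $\la$, real for real $\la$, and
\begin{equation}\label{Psi}
\sup_{x,\,t\in I}\log|\Psi|=O(1+|\la|^2),\qquad \Psi(-\la)^\top J\Psi(\la)=J .
\end{equation}
It maps solutions of \eqref{sys} at time $0$ to solutions at time $t$. In particular,
in the periodic case $\Tr M(\la)$ does not depend on $t$.

\begin{lemma}\label{L23}
Let $p$ be a regular solution, let $S$ be admissible and let $z\in S$,
$|z|^2>C_S\sup_I\|p(t)\|_\infty$. Then
\begin{equation}\label{ev}
\Psi(x,t,\la)\ba(x,0,z)=e^{-9tz^5+O(1)}\ba(x,t,z),\qquad
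w_t=(bw-b'-3\la p-9\la v)',
\end{equation}
where $O(1)$ refers to $z\to\infty$ and depends on the solution.
\end{lemma}

\begin{proof}
Let first $z$ be large and lie in a closed subsector on which $z^3\notin\R$. The
solutions $\psi(\cdot,t,\om^jz)$, $j=0,1,2$, form a basis. Their logarithmic
derivatives differ from $\om^jz$ by less than $1$, and the numbers $\Re\om^jz$ differ
from each other by more than $2$. The solution $\Psi Y_\psi(\cdot,0,z)$ is
$O(e^{x\Re z+|x|})$ on $\R$. Hence it is a multiple of $Y_\psi(\cdot,t,z)$. By
analyticity this holds for all $z$ in the statement. With this normalization of $\psi$,
$$
\psi_t/\psi=(B\ba)_1=bw-b'-3\la p-9\la v=-9z^5+O(1)
$$
by Lemma \ref{L22}. Both relations follow.
\end{proof}

\section{Multipliers and ramifications}

Let $p$ be 1-periodic and let $M(\la)$ be the matrix which maps $Y(0)$ to $Y(1)$ for
solutions of \eqref{sys}. Then $\det M=1$ and $M(-\la)^\top JM(\la)=J$. Hence, as in
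\cite{BK},
\begin{equation}\label{char}
\det(M(\la)-\tau)=-\tau^3+\tau^2\Tr M(\la)-\tau\Tr M(-\la)+1 .
\end{equation}
We need a summable bound for the distances between paired ramifications, and also
information on the eigenprojections. Both come from the following form of
Birkhoff's classical argument.

\begin{lemma}\label{L31}
Let $\Lambda$ be a constant diagonal matrix and $D=e^\Lambda=\diag(d_0,d_1,d_2)$. Assume
that for some $j$ and $\delta\in(0,1)$
$$
|d_j-d_k|\ge4\delta\max\{|d_j|,|d_k|\}\quad(k\ne j),\qquad \|V\|_{L^1(0,1)}\le c\delta,
$$
where $c$ is a small absolute constant. Then the monodromy matrix of $Y'=(\Lambda+V)Y$ on
$[0,1]$ has exactly one eigenvalue in the disc $|\tau-d_j|\le\delta|d_j|$. It is simple
and lies in the open disc. Its Riesz projection differs from the $j$-th coordinate
projection by $O(\|V\|_1/\delta)$.
\end{lemma}

\begin{proof}
There is a fundamental matrix $X(x)e^{x\Lambda}$ with $X=1+O(\|V\|_1)$. Indeed, we solve
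$$
X_{kl}(x)=\delta_{kl}+\int_{x_{kl}}^xe^{(\Lambda_{kk}-\Lambda_{ll})(x-\xi)}(VX)_{kl}(\xi)d\xi
$$
by iterations, choosing $x_{kl}\in\{0,1\}$ so that the exponential is bounded by $1$.
Conjugation by $X(0)$ turns the monodromy matrix into $(1+E)D$ with $E=O(\|V\|_1)$. On the
circle $|\tau-d_j|=\delta|d_j|$ we have $|D(D-\tau)^{-1}|\le\delta^{-1}$ and
$|(D-\tau)^{-1}|\le(\delta|d_j|)^{-1}$. It remains to invert
$(1+E)D-\tau=(1+ED(D-\tau)^{-1})(D-\tau)$ and to integrate over this circle.
\end{proof}

Let $\hat p_n=\int_0^1pe^{-2\pi inx}dx$ and
$$
z_n=\frac{2\pi n}{\sqrt3},\qquad \cD_n=\{|z-z_n|<1\},\qquad
\Omega=\C\setminus\bigcup_{n\ge1}\bigl(\pm\om\cD_n\cup\pm\om^2\cD_n\bigr).
$$

\begin{lemma}\label{L32}
i) For large $z\in\Omega$ the matrix $M(\la)$ has a simple eigenvalue $\tau(z)$, analytic
in $z$, with Riesz projection $\Pi(z)$, such that
\begin{equation}\label{tau}
\tau(z)=e^z(1+O(|z|^{-1})),\qquad G(z):=3z^2\Pi_{13}(z)=1+O(|z|^{-1}).
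\end{equation}
It is the only eigenvalue with $|\tau e^{-z}-1|\le\delta_0$, where $\delta_0$ is an
absolute constant. All bounds are uniform for bounded $\|p\|_{L^1(\T)}$.

ii) Let $\|p\|_{H^\sigma}\le K$, $\sigma>\frac12$. For $n\ge n_0$ there are real
$c_n=z_n+O(1/n)$ and $\ve_n>0$ with
\begin{equation}\label{eps}
\sum_{n\ge n_0}n\ve_n\le C
\end{equation}
and with the following property. The multipliers $\tau_j=\tau(\om^jz)$, $j=1,2$, extend
analytically from $\pa\cD_n$ to the set $z\in\overline{\cD_n}$, $|z-c_n|\ge\ve_n$. On this set
\begin{equation}\label{sep}
C^{-1}|z-c_n|\le e^{z_n/2}|\tau_1-\tau_2|\le C|z-c_n|,
\end{equation}
and $\tau_1=\bar\tau_2\notin\R$ for real $z$. The number $n_0$ and all constants depend only
on $\sigma,K$.
\end{lemma}

\begin{proof}
i) Let $\mathcal U$ have the columns $(1,\om^jz,\om^{2j}z^2)^\top$, $j=0,1,2$. The rows of
$\mathcal U^{-1}$ are $\frac13(1,(\om^jz)^{-1},(\om^jz)^{-2})$. As in \cite{BK},
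$$
\mathcal U^{-1}P\,\mathcal U=z\Lambda_0+\frac pzQ,\qquad \Lambda_0=\diag(1,\om,\om^2),\qquad
Q_{jk}=-\frac{\om^{-j}+\om^{j+k}}3 .
$$
For large $z\in\Omega$ we have
$|e^z-e^{\om^kz}|\ge4\delta_0\max\{|e^z|,|e^{\om^kz}|\}$, $k=1,2$. We apply Lemma
\ref{L31} with $\delta=\delta_0$ and with $\delta=C/|z|$.

ii) Let $z\in\overline{\cD_n}$. Define a periodic matrix $X$ by $X_{jj}=0$ and
$$
X_{jk}(x)=\frac{Q_{jk}}z\sum_m\frac{\hat p_me^{2\pi imx}}{2\pi im-z(\om^j-\om^k)},\qquad j\ne k,
$$
where we omit the term $m=n$ in $X_{12}$ and the term $m=-n$ in $X_{21}$. In these two
entries the denominators have modulus at least $c|m\mp n|$, and in the others at least $cn$.
The Cauchy--Schwarz inequality gives $\|X\|_\infty\le Cn^{-3/2}$. The substitution
$Y\mapsto(1+X)Y$ turns the coefficient of the system into
$$
z\Lambda_0+(1+X)^{-1}\Bigl(\frac pz\diag Q+V_0+\frac pzQX\Bigr),
$$
where $V_0=O(|\hat p_n|/n)$ consists of the two omitted Fourier modes. The periodic
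diagonal substitution $\exp(z^{-1}\diag Q\int_0^x(p-\hat p_0))$ then brings it to the form
$\Lambda+V$, where
$$
\Lambda_{jj}=\om^jz-\frac{2\hat p_0}{3\om^jz},\qquad
\|V\|_1\le C\bigl(|\hat p_n|n^{-1}+n^{-5/2}\bigr).
$$
Let $c_n$ be the root of $z+2\hat p_0/(3z)=z_n$ near $z_n$. We have
$$
d_1/d_2=\exp\bigl(i\sqrt3(z+2\hat p_0/(3z))\bigr),\qquad
|d_1|\asymp|d_2|\asymp e^{-z_n/2},\qquad |d_0|\asymp e^{z_n}.
$$
Hence $|d_1-d_2|\asymp e^{-z_n/2}|z-c_n|$. Put $\ve_n=C_1(|\hat p_n|n^{-1}+n^{-5/2})$ with
large $C_1$, so that \eqref{eps} holds. For $|z-c_n|\ge\ve_n$ Lemma \ref{L31} applies to
$j=1,2$ with $\delta$ a small multiple of $|z-c_n|$. It gives analytic eigenvalues with
$|\tau_j-d_j|\le|d_1-d_2|/4$, which agree with those of i) on $\pa\cD_n$. This proves
\eqref{sep}. For real $z$ we have $d_1=\bar d_2$, so $\tau_1,\tau_2$ are not real.
\end{proof}

The identity $M(-\la)^\top JM(\la)=J$ gives $\tau(-z)=1/\tau(z)$. If $f,h$ are Floquet
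solutions with multipliers $\tau(z),\tau(-z)$, it also gives
$\Pi(z)=Y_f(0)Y_h(0)^\top J/[f,h]$. Hence
\begin{equation}\label{even}
G(z)=G(-z)=\frac{3z^2f(0)h(0)}{[f,h]} .
\end{equation}
For positive $z$ we have $\tau(z)>1$, so this is the function $G(0,z)$ of Lemma \ref{L21}.
It satisfies \eqref{Gas}, because the solutions $\psi(\cdot,\pm z)$ are Floquet solutions
with multipliers $e^{\pm z}(1+O(1/z))$.

\section{Isospectral deformations}

Let $p(t)$ be as in Theorem \ref{T3}. In this section constants depend only on
$\sigma,K$. We take $c_n,\ve_n$ from Lemma \ref{L32} for $p(0)$, and $n_0$ so large that
$|c_n-z_n|+\ve_n\le\frac12$ for $n\ge n_0$. Let $\gamma_n$ be the circle $|z-c_n|=\ve_n$.

By \eqref{char} the multipliers do not depend on $t$. Thus $\tau(z)$ is a simple
multiplier of $p(1)$ for all $|z|\ge C$ outside the circles $\pm\om^{\pm1}\gamma_n$.
From now on $M,\Pi,G$ refer to $p(1)$. The function $G$ is even and analytic on the set
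just described. The second relation in \eqref{tau} still holds, but with a constant
that we do not control.

\begin{lemma}\label{L41}
For $n\ge n_0$ we have
$$
\max_{z\in\gamma_n}|G(\om^{\pm1}z)|\le CS_n,\qquad
S_n=\max_{z\in\pa\cD_n,\ j=0,1,2}|G(\om^jz)| .
$$
\end{lemma}

\begin{proof}
Write $\tau_j,\Pi_j$ for $\tau(\om^jz),\Pi(\om^jz)$, and let $g_j=(\Pi_j)_{13}$. Then
$g_0+g_1+g_2=0$. The dominating quantities $\tau_0,\Pi_0,g_0$ are analytic on the whole
of $\overline{\cD_n}$, and $g_0>0$ for real $z$ by Lemma \ref{L21}. Put
$$
W(z)=\det(\be,M\be,M^2\be),\qquad \be=(0,0,1)^\top .
$$
If $z$ is real and $\tau_1=\bar\tau_2\notin\R$, then $g_1=\bar g_2$ and
$2\Re g_1=-g_0\ne0$. In this case all vectors $\Pi_j\be$ are non-zero, so $W(z)\ne0$.

Join $0$ to $p(0)$ by a segment and then follow the path $p(t)$. By Lemma \ref{L32} ii),
the last argument applies at $z=z_n\pm1$ to every coefficient on this path. Hence the real
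numbers $W(z_n\pm1)$ have the same signs as for $p=0$. For $p=0$ the function $W$ is
$\sin(\sqrt3z/2)$ times a continuous factor without zeros on $(0,\infty)$. Therefore
$W(\mu)=0$ at some real $\mu\in\cD_n$, and necessarily $|\mu-c_n|<\ve_n$.

Consider the function
$$
\beta(z)=e^{z_n/2}z^2\bigl((2M-\Tr M+\tau_0)(1-\Pi_0)\bigr)_{13},
$$
which is analytic on $\overline{\cD_n}$. For $|z-c_n|\ge\ve_n$ it equals
\begin{equation}\label{beta}
\beta=e^{z_n/2}z^2(\tau_1-\tau_2)(g_1-g_2).
\end{equation}
By \eqref{sep} and the maximum principle, $|\beta|+|z^2g_0|\le CS_n$ in $\cD_n$. The
function $(\tau_1-\tau_2)^2$ is also analytic in $\cD_n$, so
$e^{z_n/2}|\tau_1-\tau_2|\le C\ve_n$ inside $\gamma_n$.

At $z=\mu$ the cyclic subspace of $\be$ has dimension at most two. It contains
$\Pi_0\be\ne0$ and $(1-\Pi_0)\be$, since $\Pi_0$ is a polynomial in $M$. Hence
$(1-\Pi_0)\be$ is an eigenvector of $M$ with eigenvalue $\tau_1$ or $\tau_2$. Its first
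component is $-g_0$. Thus
$$
|\beta(\mu)|=e^{z_n/2}|\tau_1-\tau_2|\,\mu^2g_0\le C\ve_nS_n .
$$
The Cauchy estimate for $\beta'$ now gives $|\beta|\le C\ve_nS_n$ on $\gamma_n$. By
\eqref{beta} and \eqref{sep}, $|z^2(g_1-g_2)|\le CS_n$ on $\gamma_n$. Since
$g_1+g_2=-g_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R=z_N+1$, where $N\ge n_0$ will be chosen below. The annulus
$\mathcal A=\{R\le|z|\le R+1\}$ lies in $\Omega$. Put
$$
m=\max_{|z|=R+1/2}|G|,\qquad S_*=\sup\{|G(z)|:z\in\Omega,\ |z|\ge R+1\}.
$$
By \eqref{tau}, $S_*<\infty$. Also $S_n\le S_*$ for $n>N$. Let $\Gamma$ consist of the circle
$|\zeta|=R+\frac12$ and the circles $\pm\om^{\pm1}\gamma_n$, $n>N$, all oriented
counterclockwise. The even function $G$ tends to $1$ on the circles $|\zeta|=z_n+1$ as
$n\to\infty$. Hence for $z\in\Omega$, $|z|\ge R+1$,
\begin{equation}\label{Cau}
G(z)-1=\frac1{2\pi i}\int_\Gamma\frac{G(\zeta)d\zeta}{z-\zeta}
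=\frac1{2\pi i}\int_\Gamma\frac{\zeta G(\zeta)d\zeta}{z^2-\zeta^2}.
\end{equation}
Here $|z-\zeta|\ge\frac12$. The first formula, Lemma \ref{L41} and \eqref{eps} give
$S_*\le1+CRm+CS_*/N$ with $C$ independent of $N$. We fix $N\ge2C$ and obtain
$S_*\le C(1+m)$. Now multiply the second formula by $z^2$ and let $z\to+\infty$. By
\eqref{Gas} and \eqref{eps},
\begin{equation}\label{pm}
|p(0,1)|\le C(1+m).
\end{equation}

We estimate $m$. The functions $(M^k)_{13}=\sum_j\tau_j^kg_j$, $k=0,1,2$, are entire
and bounded by $Cm$ on $|z|=R+\frac12$. Hence they are bounded by $Cm$ on $|z|=R$. On this
circle the multipliers are bounded and separated, by Lemma \ref{L32} for $p(0)$. Solving
the Vandermonde system we get $|G|\le Cm$ there. Consequently $|G|\le C(1+m)$ in
$\mathcal A$. The two-constants theorem in $\mathcal A\setminus[R,R+1]$ gives
$$
m\le\bigl(C(1+m)\bigr)^{1-\theta}\bigl(\max\nolimits_{[R,R+1]}G\bigr)^\theta
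$$
for some $\theta=\theta(R)\in(0,1)$. By Lemma \ref{L21},
$$
m\le C\bigl(1+\max\nolimits_{[R,R+1]}G\bigr)\le C\bigl(1+\|p(1)\|_\infty^{1/2}\bigr).
$$
We insert this into \eqref{pm} and apply the result to all translates of the path. This
gives $\|p(1)\|_\infty\le C(1+\|p(1)\|_\infty^{1/2})$, and the theorem follows.
\end{proof}

\section{The estimate on the line}

In this section $p_0\in C_0^\infty(\R)$ and $\|p_0\|_{H^1}\le K$. The constants $c,C$ and
the large number $R\ge2$ depend only on $K$. We begin with objects defined by $p_0$ alone.

Lemma \ref{L22} defines $\ba(z)=\ba(0,z)$ for $|z|\ge C$ at angular distance at least
$\pi/12$ from $\Sigma$. To continue it up to $\Sigma$ we split off the dominating
solution. Let
$$
z\in S_+=\{0\le\arg z\le\pi/6,\ \Re z\ge R/2\},
$$
and put $h=\psi(\cdot,-z)$, $\tilde w=w(\cdot,-z)$, $\tilde v=v(\cdot,-z)$. The condition
$[y,h]=0$ is the equation $y''-\tilde wy'+(p_0+\tilde v)y=0$. By \eqref{br} it implies
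$Ly=\la y$. The substitution $y=h^{1/2}Z$ turns it into
\begin{equation}\label{Hill}
Z''+UZ=0,\qquad U=\tfrac12p_0+\tfrac32\tilde v-\tfrac34\tilde w^2 .
\end{equation}
If $y=1$ and $Z'/Z=\nu$ at $x=0$, then $Y_y(0)$ equals
$$
\bc(\nu)=\bigl(1,\ \nu+\tfrac12\tilde w,\ \tilde w(\nu+\tfrac12\tilde w)-\tilde v\bigr)^\top\big|_{x=0}.
$$

By \eqref{u}, $U-\frac34z^2$ is an analytic $W^{1,1}(\R)$-valued function of large $z$,
$|\arg z|\le\pi/4$. It is real for real $z$, and its norm in $H^1(\R)$ is at most $C$.
Thus $k=\sqrt U=\frac{\sqrt3}2z+O(1/z)$, and the Cauchy estimate gives
$\pa_zk=\frac{\sqrt3}2+O(z^{-2})$ in $S_+$. Hence, for all $x$,
\begin{equation}\label{k}
\Re k\ge|z|/2,\qquad \Im k\ge\Im z/2,\qquad \Im U\ge|z|\Im z/2 .
\end{equation}
Let $Z_\pm\sim e^{\pm i\sqrt3zx/2}$, $x\to\pm\infty$, be the Jost solutions of \eqref{Hill}
and let $m_\pm=\pm Z_\pm'/Z_\pm$. The identity $(\Im\bar ZZ')'=-\Im U|Z|^2$ shows that
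$Z_\pm\ne0$ and $\Im m_\pm>0$ for all $x$ and all $z\in S_+$, real $z$ included. The
functions $m_\pm$ are continuous in $S_+$ and analytic inside. In the statements below
they are taken at $x=0$.

\begin{lemma}\label{L51}
The vector $\ba(z)$ extends analytically to $\{|z|>R\}\setminus\Sigma$ and has continuous
one-sided limits on $\Sigma$. For $z>R$ its two limits at $\om z$ are $\bc(m_+)$ and
$\bc(-\bar m_-)$, and those at $\om^2z$ are their complex conjugates. The matrix
$\mathcal E(z)=(\ba(z),\ba(\om z),\ba(\om^2z))$ satisfies
\begin{equation}\label{cE}
\log^+|\mathcal E|+\log^+|\mathcal E^{-1}|\le C\log\bigl(|z|+1/d(z)\bigr),
\end{equation}
where $d(z)$ is the distance from $z$ to $\Sigma\cup\R$.
\end{lemma}

\begin{proof}
Let $z\in S_+$, $\arg z\ge\pi/12$. The constants $[\psi(\cdot,\om^jz),h]$, $j=1,2$,
vanish, as we see by letting $x\to+\infty$. The function $h^{-1/2}\psi(\cdot,\om z)$ decays
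at $+\infty$, and $h^{-1/2}\psi(\cdot,\om^2z)$ decays at $-\infty$. Hence
$$
\ba(\om z)=\bc(m_+),\qquad \ba(\om^2z)=\bc(-m_-).
$$
These formulas make sense for all $z\in S_+$. Together with
$\ba(\bar z)=\overline{\ba(z)}$ they give the continuation up to the rays
$\om^{\pm1}\R_+$. The other two rays are treated by the reflection $x\mapsto-x$,
$z\mapsto-z$.

By these symmetries it suffices to prove \eqref{cE} in $S_+$. Since $|U|\le C|z|^2$, every
solution of \eqref{Hill} satisfies
$$
\Bigl|\int_0^{\pm1/|z|}|Z|^2dx\Bigr|\ge c|z|^{-1}\bigl(|Z(0)|^2+|Z'(0)/z|^2\bigr).
$$
With \eqref{k} this gives $\Im m_\pm\ge c\Im z\,(1+|m_\pm/z|^2)$. Therefore
$\Im m_\pm\ge c\Im z$ and $|m_\pm|\le C|z|^2/\Im z$. Finally, row operations give
$$
\det\mathcal E=-(m_++m_-)(v+\tilde v-w\tilde w)=-(m_++m_-)(3z^2+O(1)),
$$
and \eqref{cE} follows.
\end{proof}

The next estimate plays the role of \eqref{eps}. For $z\ge R$ let $\varrho(z)$ be the
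distance between $m_+$ and $-\bar m_-$ in the metric $|d\nu|/\Im\nu$ of the upper
half-plane.

\begin{lemma}\label{L52}
We have $\int_R^\infty z\varrho(z)dz\le C$.
\end{lemma}

\begin{proof}
For $z\in S_+$ and $x\in\R$ put
$$
\phi=\frac{ik-m_+}{ik+m_+},\qquad q=\frac{k'}{2k},\qquad\text{so that}\quad
\|q\|_2\le C|z|^{-2}.
$$
Since $\Im m_+>0$, we have $|1+\phi|\le2|k|/\Re k\le C$. The equation $m_+'=-k^2-m_+^2$ gives
\begin{equation}\label{phi}
\phi'=-2ik\phi+q(1-\phi^2),\qquad \phi(+\infty)=0 .
\end{equation}
By \eqref{k}, $|\phi(x)|\le C\int_x^\infty e^{-(\xi-x)\Im z}|q(\xi)|d\xi$. Hence
$\|\phi\|_2\le C\|q\|_2/\Im z$, and the function
$$
\Phi(z)=-\Re\int_0^\infty q\phi\,dx\qquad\text{satisfies}\qquad
|\Phi(z)|\le\frac C{|z|^4\Im z}.
$$
It is harmonic inside $S_+$ and continuous in $S_+$, because $q$ is analytic with values in
$L^1$. For real $z$ equation \eqref{phi} gives $(\log(1-|\phi|^2))'=-2q\Re\phi$. Therefore
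$$
\Phi=-\tfrac12\log(1-|\phi(0)|^2)=\log\cosh(\varrho_+/2)\ge0,
$$
where $\varrho_+$ is the hyperbolic distance from $m_+$ to $ik$ at $x=0$.

Fix smooth functions $\chi_1,\chi_2\ge0$ supported in $(\frac12,3)$ and
$(-\frac14,\frac14)$, with $\chi_1=1$ on $[1,2]$ and $\chi_2=1$ near $0$. For $r\ge R$ the
function $\chi=\Im z\,\chi_1(\Re z/r)\chi_2(\Im z/r)$ satisfies
$|\Delta\chi|\le Cr^{-2}|\Im z|$. We apply Green's formula in the upper half-plane to
$\chi$ and $\Phi(\cdot+i\ve)$ and let $\ve\to0$. This gives
$$
\int_r^{2r}\Phi\,dz\le-\iint_{\Im z>0}\Phi\,\Delta\chi\le Cr^{-4}.
$$
Since $\varrho_+\le C(\Phi+\Phi^{1/2})$, we obtain $\int_r^{2r}\varrho_+dz\le Cr^{-3/2}$. The
same argument on $(-\infty,0)$ bounds the distance $\varrho_-$ from $m_-$ to $ik$. The
isometry $\nu\mapsto-\bar\nu$ fixes $ik$, so $\varrho\le\varrho_++\varrho_-$. It remains to
sum over $r=2^jR$.
\end{proof}

Now let $p$ be a regular solution with initial value $p_0$, and fix $t\in I$. Let
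$\eta(\la)$ be the first row of $\Psi(0,t,\la)$ and put
$$
F(z)=e^{9tz^5}\eta(z^3)\ba(z),\qquad |z|>R,\quad z\notin\Sigma .
$$
For $z>R$ the matrices $\Psi(\pm\la)$ carry $\psi(\cdot,0,\pm z)$ to solutions $f,h$ at
time $t$. By \eqref{Psi} these satisfy the assumptions of Lemma \ref{L21}, and their bracket
does not depend on time. Hence, at $x=0$,
\begin{equation}\label{GF}
G(0,t,z)=G(0,0,z)F(z)F(-z),\qquad z>R .
\end{equation}

\begin{lemma}\label{L53}
i) There is a factorization
$$
F=e^{\mathcal C}F_0,\qquad
\mathcal C(z)=\frac1{2\pi i}\int_{\Sigma\cap\{|\zeta|>R\}}\frac{\kappa(\zeta)d\zeta}{\zeta-z},
\qquad \int|\zeta\kappa(\zeta)||d\zeta|\le C,
$$
where $F_0$ is analytic in $|z|>R$ and at infinity.

ii) The function $\mathcal M(r)=\max_{|z|=r}|F_0|$ satisfies
$\mathcal M(2R)\le e^{C(1+|t|)}\mathcal M(4R)$.
\end{lemma}

\begin{proof}
i) Let $z>R$. Then $\eta\,\bc(\nu)=\alpha+\beta\nu$ with real $\alpha(z),\beta(z)$. These do
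not vanish together. Indeed, the vectors $\bc(\nu)$ span the plane $[y,h]=0$, and $\Psi$ maps
it onto the corresponding plane at time $t$. If $\alpha=\beta=0$, the latter plane contains
$(0,0,1)^\top$. This means $h(0,t)=0$, contrary to Lemma \ref{L21}.

By Lemma \ref{L51} the two limits of $F$ at $\om z$ are therefore non-zero. Their ratio has
the continuous logarithm
$$
\kappa(\om z)=\int_{-\bar m_-}^{m_+}\frac{\beta\,d\nu}{\alpha+\beta\nu},
$$
where we integrate along the geodesic. Since $|\alpha+\beta\nu|\ge|\beta|\Im\nu$, we have
$|\kappa(\om z)|\le\varrho(z)$. The other three rays are handled by complex conjugation and
by the symmetry $(x,t,z)\mapsto(-x,-t,-z)$. On each ray, oriented outwards, we let $\kappa$
be the logarithm of the left limit over the right one. Lemma \ref{L52} gives the bound for
$\kappa$. Near a point of a ray, a suitable branch of $\log F-\mathcal C$ is annihilated by
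$\bar\pa$ in the sense of distributions. Hence $F_0=Fe^{-\mathcal C}$ is analytic in $|z|>R$.

Put $\mathcal N(r)=\max_{|z|=r}|\eta(z^3)|$. This function is non-decreasing, since $\eta$ is
entire. The integrals of $|\mathcal C|$ and of $\log^+(1/d)$ over any unit disc are at most $C$.
We average the subharmonic function $\log|F_0|$ over unit discs and use \eqref{cE}. This gives
\begin{equation}\label{MN}
\log\mathcal M(r)\le\log\mathcal N(r+1)+C(1+|t|)r^5,\qquad r\ge2R .
\end{equation}
By \eqref{Psi}, $F_0$ has finite order. By Lemma \ref{L23} it is bounded at infinity along
every ray outside $\Sigma$. The Phragm\'en--Lindel\"of theorem in narrow sectors shows that
$F_0$ is bounded near infinity, hence analytic there.

ii) The row $\eta\,\mathcal E$ has the entries $F(\om^jz)e^{-9t(\om^jz)^5}$, and $\mathcal M$
is non-increasing by i). We average the subharmonic function $\log|\eta(z^3)|$ over unit discs
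centred on $|z|=4R+1$ and use \eqref{cE} again. We get
$$
\log\mathcal N(2R+1)\le\log\mathcal N(4R+1)\le\log\mathcal M(4R)+C(1+|t|).
$$
Together with \eqref{MN} for $r=2R$ this proves ii).
\end{proof}

\begin{lemma}\label{L54}
Every regular solution with $p_0\in C_0^\infty(\R)$ satisfies \eqref{bR} for $t\in I$.
\end{lemma}

\begin{proof}
For real $z\ge R$ we have
\begin{equation}\label{CC}
|\mathcal C(z)+\mathcal C(-z)|
=\frac1\pi\Bigl|\int\frac{\zeta\kappa(\zeta)d\zeta}{\zeta^2-z^2}\Bigr|\le\frac C{z^2}.
\end{equation}
By \eqref{GF}, \eqref{Gas} and Lemma \ref{L23},
$$
F(z)F(-z)=1+\frac{2(p(0,t)-p_0(0))}{3z^2}+o(z^{-2}),\qquad z\to+\infty .
$$
Hence the even function $F_0(z)F_0(-z)$ equals $1$ at infinity. Its coefficient of $z^{-2}$ is
at most $4R^2\mathcal M(2R)^2$ in modulus. Thus
\begin{equation}\label{pM}
|p(0,t)|\le C\bigl(1+\mathcal M(2R)^2\bigr).
\end{equation}

The function $\varphi(\zeta)=F_0(2R/\zeta)/\mathcal M(2R)$ is analytic and bounded by $1$ in the
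closed unit disc. By Lemma \ref{L53} ii), $\log|\varphi(\zeta_0)|\ge-C(1+|t|)$ at some point with
$|\zeta_0|=\frac12$. The Poisson--Jensen formula represents $-\log|\varphi|$ as a positive
superposition of Poisson kernels and Green functions of the disc. For each of them the integral
over $[-\frac12,\frac12]$ is at most an absolute constant times the value at $\zeta_0$. Therefore
$$
\int_0^{1/2}\log|\varphi(\zeta)\varphi(-\zeta)|d\zeta\ge-C(1+|t|).
$$
Hence there is a real $z\ge4R$ with
$\mathcal M(2R)^2\le e^{C(1+|t|)}|F_0(z)F_0(-z)|$. By \eqref{u}, $G(0,0,z)\ge\frac12$. Now
\eqref{GF}, \eqref{CC} and Lemma \ref{L21} give
$$
|F_0(z)F_0(-z)|\le CG(0,t,z)\le C\bigl(1+\|p(t)\|_\infty^{1/2}\bigr).
$$
We insert this into \eqref{pM} and apply the result to all translates of $p$. We obtain
$\|p(t)\|_\infty\le e^{C(1+|t|)}(1+\|p(t)\|_\infty^{1/2})$, which implies \eqref{bR}.
\end{proof}

\section{Global solutions}

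It remains to pass from the uniform norm to Sobolev norms. The following lemma is proved in
the Appendix.

\begin{lemma}\label{L61}
Let $p\in C(I,H^s)$ be a regular solution on $\T$ or on $\R$. Assume that on $I$ either
$0<s<1$ and $\|p(t)\|_2+\|p(t)\|_\infty\le K$, or $s>1$ and $\|p(t)\|_{H^1}\le K$. Then
$$
\|p(t)\|_{H^s}\le C(s,K)\bigl(1+\|p_0\|_{H^s}\bigr),\qquad t\in I .
$$
\end{lemma}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let first $p_0\in C^\infty(\T)$ or $p_0\in C_0^\infty(\R)$. Let $p$ be the solution given by
(LWP) in $H^{s_1}$, $s_1=\max\{s,10\}$, on a compact subinterval $I$ of its lifespan.

On the circle $\Tr M$ is conserved, so Theorem \ref{T3} bounds $\|p(t)\|_\infty$ in terms of
$\|p_0\|_{H^\sigma}$ for any $\sigma>\frac12$. Lemma \ref{L61} gives \eqref{bT} on $I$ for
$\sigma<1$. Conservation of $E_1$ gives it for $\sigma=1$. Lemma \ref{L61} then gives it for
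$1<\sigma\le s_1$.

On the line let $I\subset[-T,T]$. Lemma \ref{L54} gives \eqref{bR}. By \eqref{E},
$$
\|p''\|_2^2\le E_2+12\|p\|_\infty\|p\|_2\|p''\|_2 .
$$
Hence $\|p\|_{H^2}^2\le C(1+\|p\|_2^2)$, where $C$ depends on $T$ and $\|p_0\|_{H^2}$. By
\eqref{L2}, $|\frac d{dt}\|p\|_2^2|\le C(1+\|p\|_2^2)$. Gronwall's lemma bounds the $H^2$ norm,
and Lemma \ref{L61} gives
\begin{equation}\label{bs}
\sup_I\|p(t)\|_{H^\sigma}\le C\bigl(\sigma,T,\|p_0\|_{H^\sigma}\bigr),\qquad 2\le\sigma\le s_1 .
\end{equation}
In both cases the $H^{s_1}$ norm stays bounded on bounded intervals. By (LWP) the solution is
global.

Now let $p_0\in H^s$ be arbitrary and approximate it in $H^s$ by data of the above kind. By
(LWP), applied finitely many times, the corresponding solutions converge to $p$ in $C(I,H^s)$ on
each compact subinterval $I$ of the lifespan of $p$. Hence $p$ satisfies \eqref{bT}, or \eqref{bR}
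and \eqref{bs}, on $I$ for $\sigma\le s$. The existence time in (LWP) depends only on the $H^s$
norm, so $p$ is global. Continuous dependence on $[-T,T]$ follows by iterating the local statement.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L61}]
Let $z\ge z_*$, where $z_*=z_*(K)\ge1$ is large. Iterating \eqref{Ric} we write
$w=z+\sum_{n\ge1}w_n$, with $w_n$ homogeneous of degree $n$ in $p$. The function $z^{2n-1}w_n$ is a
sum of at most $C^n$ terms. Each term is formed from $n$ copies of $p$ by multiplications and by at
most $2n$ applications of entries of $(z^{-1}\pa-A)^{-1}$. Hence
\begin{equation}\label{wn}
\|w_n\|_1\le C^nz^{1-2n}\|p\|_2^2\|p\|_\infty^{n-2},\qquad n\ge2 .
\end{equation}
By \eqref{ev}, $w_t$ is an $x$-derivative. So is $(w_1)_t$, because
$p_t=(p^{(4)}+10pp''+\frac{15}2p'^2+\frac{20}3p^3)'$. On the line both fluxes are bounded and have
equal limits at $\pm\infty$. Therefore the quantity
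$$
\mathcal I(\theta)=z^3\sum_{n\ge2}\int w_ndx,\qquad \theta=1/z,
$$
is conserved. In Fourier variables
$$
z^3\int w_ndx=\int_{\xi_1+\dots+\xi_n=0}\mu_n(\theta,\xi)\prod_{j=1}^n\hat p(\xi_j),\qquad
\mu_n=\theta^{2n-4}\Theta_n(i\theta\xi).
$$
Here the measure (a sum on $\T$) is normalized so that the symbol $1$ gives $\int p^n$, and
$\Theta_n$ is a symmetric rational function, the same for $\T$ and $\R$. It is built from entries of
$(\zeta-A)^{-1}$, where $\zeta$ runs over partial sums of its arguments $\zeta_j$. The eigenvalues of
$A$ have real part $-\frac32$. Hence $\Theta_n$ is analytic and bounded by $C^n$ for
$\sum|\Re\zeta_j|\le1$. Two iterations of \eqref{Ric} give
\begin{equation}\label{mu2}
\mu_2=-\frac19\,\frac y{1+y+y^2},\qquad y=\frac{\theta^2\xi_1^2}3 .
\end{equation}

The same expansion holds for $z^3\notin\R$ and small Schwartz $p$ on the line. The bracket of
$\psi(\cdot,\pm z)$ and the Wronskian of the three solutions $\psi(\cdot,\om^jz)$ are constant in $x$.
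Hence
\begin{gather*}
w(z)+w(-z)=-\pa\log\bigl(\ba(-z)^\top J\ba(z)\bigr),\\
\sum_jw(\om^jz)=-\pa\log\det\bigl(\ba(z),\ba(\om z),\ba(\om^2z)\bigr),
\end{gather*}
and both sums have integral zero. It follows that $\mu_n(-\theta)=\mu_n(\theta)$ and
$\sum_j\mu_n(\om^j\theta)=0$. Thus the Taylor series of $\mu_n$ contains only the powers
$\theta^{2k}$ with $3\nmid k$.

Let $N$ be the integer part of $s$, let $(\mathcal T\mu)(\theta)=\mu(\theta/2)$, and put
$$
\mathcal R=\prod_{1\le k\le N,\ 3\nmid k}(1-4^k\mathcal T),\qquad
\mathcal H=\int_0^{1/z_*}(\mathcal R\mathcal I)(\theta)\,\theta^{-2s-1}d\theta .
$$
Then $\mathcal R\mu_n=O(\theta^{2N+2})$. The estimates below show that the integral $\mathcal H$
converges, and it is conserved.

Consider the quadratic part. We have
$\int_0^\infty\mathcal R\mu_2\,\theta^{-2s-1}d\theta=c_s|\xi_1|^{2s}$, where
$$
c_s=-\frac{\pi3^{-s}}{9\sqrt3}\,\frac{\sin(\pi s/3)}{\sin\pi s}
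\prod_{1\le k\le N,\ 3\nmid k}(1-4^{k-s}).
$$
For fixed $N$ and $0<s<1$ this follows from \eqref{mu2} and the standard integral
$\int_0^\infty\frac{y^{-s}dy}{1+y+y^2}=\frac{2\pi}{\sqrt3}\frac{\sin(\pi s/3)}{\sin\pi s}$.
It extends to $0<s<N+1$ by analyticity. The zeros and poles in this formula cancel exactly, so
$c_s\ne0$. Since $\mu_2$ is bounded, the quadratic part of $\mathcal H$ equals
$c_s\||\pa|^sp\|_2^2+O(\|p\|_2^2)$.

Consider the terms with $n\ge3$. If $s<1$, then by \eqref{wn} they contribute $O(\theta^2)$ to
$\mathcal I$ and $O(1)$ to $\mathcal H$. Let $s>1$ and $X=z_*+\sum|\xi_j|$. We have
$|\mu_n|\le C^n|\theta|^{2n-4}$ for real $\theta$ and also for complex $|\theta|\le1/X$. The Schwarz
lemma gives
$$
|\mathcal R\mu_n|\le C_sC^nz_*^{6-2n}\theta^2\min\{1,(\theta X)^{2N}\},\qquad 0<\theta\le1/z_* .
$$
The integral of this bound against $\theta^{-2s-1}$ is at most $C_sC^nz_*^{6-2n}X^{2s-2}$. On the
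hyperplane $\sum\xi_j=0$ the largest $|\xi_j|$ is at most $n$ times the second largest. We place the
weight on these two factors and estimate the others by $\|\hat p\|_1\le CK$. The $n$-th term of
$\mathcal H$ is then at most
$$
C(s,K)\,n^{3s+2}(CK/z_*^2)^{n-3}\|p\|_{H^{s-1}}^2,
$$
and the series converges if $z_*$ is large.

In both cases $\mathcal H=c_s\||\pa|^sp\|_2^2+O(1+\|p\|_{H^{s-1}}^2)$, with constants depending only
on $s,K$. Since $\mathcal H$ is conserved and
$\|p\|_{H^{s-1}}\le\ve\|p\|_{H^s}+C_\ve K$ for every $\ve>0$, the lemma follows.
\end{proof}

\end{document}
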